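\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\fP}{\mathfrak P}
\newcommand{\lin}{\operatorname{lin}}

\title{A short proof of the Levi-Malcev theorem\\ near a singular leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Laurent-Gengoux and Ryvkin proved a formal Levi-Malcev theorem for singular foliations near simply connected leaves. We give a short proof, which starts from a linear action of the semi-simple holonomy Lie algebroid on the normal bundle and changes the tubular neighbourhood until the foliation contains that action.
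\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A regular foliation is formally a product near each of its simply connected leaves. This fails once the dimension of the leaves may jump, as it does for group actions and Poisson manifolds: even the normal bundle of such a leaf can be non-trivial. We work in the following setting.

\begin{definition*}
By a \emph{singular foliation} on a manifold $M$ we mean a sheaf $\mathcal F$ of $C^\infty$-modules of vector fields that is closed under the Lie bracket and has finitely many generators near each point. It is \emph{locally real analytic} if each point has a chart in which these generators can be chosen real analytic.
\end{definition*}

A leaf $L$ carries a holonomy Lie algebroid $A_L$ (Androulidakis, Skandalis and Zambon \cite{AS,AZ}), with a linear quotient $A_L^{lin}$ and a semi-simple quotient $A_L^s$. When $L$ is a point, Cerveau \cite{Cerveau} lifted $A_L^s$ to a linearizable Lie algebra of formal vector fields in the foliation; see also \cite{GS}. The main theorem of Laurent-Gengoux and Ryvkin \cite[Theorem 2.8]{LGR}\footnote{Statements of \cite{LGR} are numbered as in its arXiv version.} does the same for any simply connected leaf such that $A_L^{lin}\to A_L^s$ has a Lie algebroid section $z$. Fischer and Laurent-Gengoux \cite{FLG} later classified formal neighbourhoods of leaves through principal bundles for diffeological groups of formal diffeomorphisms. They recover in this way the triviality of simply connected transversally quadratic leaves.

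In this article we reprove the theorem of \cite{LGR} (Theorem \ref{thm:main}). It asks for a lift of $A_L^s$ with three properties: it preserves brackets, it commutes with an Euler-like vector field, and it takes values in the foliation. The original proof keeps the third property exact and approximates the other two, correcting the lift and the Euler-like vector field in turn while controlling the curvature. We do the opposite. The section $z$ is a linear action on the normal bundle, so it already has the first two properties, and it keeps them under every change of tubular neighbourhood. Only membership in the foliation remains to be achieved, and this takes one linear equation at each order. The argument applies to all smooth singular foliations and to leaves with finite fundamental group (Theorem \ref{thm:conj}).

The obstruction bundles below, and the vanishing of their first cohomology, come from \cite{LGR}. We prove this vanishing from Weyl's theorem and parallel transport, without a spectral sequence. Removing a $1$-cocycle at each order by a change of coordinates is Hermann's method \cite{Hermann} for linearizing semi-simple Lie algebras of vector fields. Cocycles with values in the quotient by a subalgebra are familiar from Richardson's rigidity theorem \cite{Richardson}.

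Section \ref{sec:holonomy} recalls the definitions and draws two consequences from the classical splitting lemma. Section \ref{sec:main} contains the proof of the theorem. In Section \ref{sec:consequences} we derive its geometric form and treat $2$-connected leaves. No result of \cite{LGR} is used without proof.

\section{Holonomy and formal vector fields}
\label{sec:holonomy}

\subsection{The holonomy Lie algebroids of a leaf}

Throughout, $L$ is a locally closed (i.e.\ embedded) leaf of a singular foliation $\mathcal F$, and $I_L$ is the ideal of functions vanishing on $L$. We fix a tubular neighbourhood, which identifies an open set $U\supset L$ with a neighbourhood of the zero section of the normal bundle $\pi\colon\nu\to L$. After shrinking $U$, the fibres of $\pi$ are transverse to $\mathcal F$, since this is an open condition which holds along $L$. Such a pair $(U,\pi)$ is called an \emph{$\mathcal F$-neighbourhood}.

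\begin{lemma}[{Splitting lemma, \cite{Cerveau,Dazord}, \cite[Proposition 1.12]{AS}}]
Near any $p\in L$ there is a submersion $x$ to $\mathbb R^m$, with $x(p)=0$ and $\ker T_px=T_pL$, such that $\mathcal F$ is the pull-back by $x$ of a singular foliation $\mathcal T$ whose generators $\tau_1,\dots,\tau_r$ vanish at the origin.
\end{lemma}

Let $y$ be coordinates on $L$, pulled back by $\pi$. Then $(y,x)$ is a chart near $p$ in which $L=\{x=0\}$, $\pi(y,x)=y$, and $\mathcal F$ is generated by the $\partial/\partial y_i$ and the $\tau_j(x)$. We call it a \emph{split chart}. It need not be linear on the fibres of $\nu$.

The fibrewise linear vector fields on $\nu$, i.e.\ those commuting with its Euler vector field $\mathcal E$, are the sections of the Atiyah Lie algebroid $CDO(\nu)$ of the frame bundle of $\nu$. A vector field $X$ tangent to $L$ acts on $C^\infty(L)$ and on $I_L/I_L^2=\Gamma(\nu^*)$. This defines its \emph{linear part} $\lin(X)\in\Gamma(CDO(\nu))$.

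\begin{definition}[\cite{AS,AZ,LGR}]
The \emph{holonomy Lie algebroid} $A_L$ and the \emph{linear holonomy Lie algebroid} $A_L^{lin}\subset CDO(\nu)$ are given by
\[
\Gamma(A_L)=\mathcal F/I_L\mathcal F,\qquad \Gamma(A_L^{lin})=\lin(\mathcal F).
\]
The \emph{semi-simple holonomy Lie algebroid} $A_L^s$ is the quotient of $A_L$ by the solvable radicals of its isotropy Lie algebras.
\end{definition}

All three are transitive. In a split chart, they are the products of $TL$ with $\mathfrak g=\mathcal T/I_0\mathcal T$, with the image of $\mathfrak g$ in $\mathfrak{gl}(m)$, and with $\mathfrak g/\mathfrak{rad}(\mathfrak g)$.

The next lemma is needed only to state Theorem \ref{thm:main}, and it is the only place where analyticity enters. We include the Artin-Rees argument of \cite{LGR} for completeness.

\begin{lemma}\label{lem:q}
If $\mathcal F$ is locally real analytic, then $A_L\to A_L^s$ factors through a Lie algebroid morphism $q\colon A_L^{lin}\to A_L^s$.
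\end{lemma}

\begin{proof}
Let $X_i$ be analytic generators of $\mathcal F$ near $p\in L$. Let $\mathcal M\subset\mathcal O^n$ be the module they span over the Noetherian local ring $(\mathcal O,\mathfrak m)$ of analytic germs at $p$. The Artin-Rees lemma gives $N$ with $\mathcal M\cap\mathfrak m^N\mathcal O^n\subset\mathfrak m\mathcal M$. If $\sum f_iX_i\in\mathcal F$ vanishes to order $N$ at $p$, then replacing the $f_i$ by their Taylor polynomials of degree $N$ yields an element of this intersection, with the same class in $(A_L)_p=\mathcal F/I_p\mathcal F$. So that class is zero.

As a split chart shows, the kernel of $(A_L)_p\to(A_L^{lin})_p$ is represented by vector fields vanishing to order $2$ at $p$. An iterated bracket of $N$ of them vanishes to order $N$. This kernel is therefore a nilpotent ideal of the isotropy Lie algebra, and lies in its radical.
\end{proof}

\subsection{The formal jet of the foliation}

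\emph{Formal functions} and \emph{formal vector fields} are Taylor series along $L$ of smooth ones. We write $\widehat{\mathcal C}$ for the algebra of formal functions. The \emph{formal jet} $\widehat{\mathcal F}$ consists of the formal vector fields that are locally $\widehat{\mathcal C}$-linear combinations of Taylor series of elements of $\mathcal F$.\footnote{This is $\widehat{\mathcal C}\otimes_{C^\infty}\mathcal F$, regarded as in \cite{LGR} as a module of formal vector fields.} We pass freely between local and global elements, using partitions of unity on $L$.

Let $\fP=\fP^0$ be the Lie algebra of formal vector fields that are $\pi$-projectable and tangent to $L$. For $k\geq1$, let $\fP^k$ consist of the vertical ones that vanish to order at least $k+1$ along $L$. These $C^\infty(L)$-modules form a complete filtration, and
\[
[\fP^j,\fP^k]\subset\fP^{j+k},\qquad \fP=\Gamma(CDO(\nu))\oplus\fP^1,
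\]
the projection to the first summand being $\lin$. For $k\geq 1$ we have $\fP^k/\fP^{k+1}=\Gamma(\mathrm{Sym}^{k+1}\nu^*\otimes\nu)$.

We abbreviate the Lie subalgebra $\widehat{\mathcal F}^{proj}=\widehat{\mathcal F}\cap\fP$ to $F$. In a split chart over an open set $B\subset L$, its elements are the formal vector fields
\begin{equation}\label{eq:local}
\sum_i u_i(y)\frac{\partial}{\partial y_i}+\sum_j f_j(y,x)\,\tau_j(x),
\qquad u_i\in C^\infty(B),\quad f_j\in C^\infty(B)[[x]].
\end{equation}
In particular, $F$ generates $\widehat{\mathcal F}$ and $\lin(F)=\Gamma(A_L^{lin})$.

\begin{lemma}\label{lem:jet}
For any singular foliation, the following hold.
\begin{enumerate}
\item For $k\geq1$, the quotient $(F+\fP^k)/(F+\fP^{k+1})$ is the module of sections of a vector bundle $V_k\to L$ of finite rank. It is a representation of $A_L^{lin}$, with $\xi\cdot\overline a=\overline{[\xi,a]}$ for $a\in\fP^k$.
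\item $\bigcap_{k}(F+\fP^k)=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The module in question is the quotient of $\fP^k/\fP^{k+1}$ by the image of $F\cap\fP^k$. In a split chart, consider the elements of $\sum_j\mathbb R[[x]]\tau_j$ vanishing to order at least $k+1$, and let $\Lambda$ be the vector space of their terms of degree $k+1$. The image of $F\cap\fP^k$ is $C^\infty(B,\Lambda)$: fix $y$ in \eqref{eq:local} for one inclusion, and lift a basis of $\Lambda$ for the other. So we are dividing by a sub-bundle.

If $X\in F$ has linear part $\xi$, then $[\xi,a]\equiv[X,a]$ modulo $\fP^{k+1}$. Since $[X,\cdot]$ preserves $F+\fP^{k+1}$, the action is well defined. It is $C^\infty(L)$-linear in $\xi$ because $a$ is vertical, and it is flat by the Jacobi identity.

2. Let $X$ belong to the intersection. Working in a split chart, we may assume that $X$ is vertical, and we must solve $\sum_jf_j\tau_j=X$. Comparing Taylor coefficients gives equations $\ell_n=X_n$, $n\in\mathbb N$, with $X_n\in C^\infty(B)$, whose unknowns are the coefficients of the $f_j$. As the $\tau_j$ do not depend on $y$, each $\ell_n$ is a finite \emph{real} linear combination of unknowns, that is, an element of the real vector space $E$ having the unknowns as a basis.

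By assumption, every finite set of these equations has a solution. Hence every linear relation among the $\ell_n$ holds among the $X_n$, and $\ell_n\mapsto X_n$ extends to a linear map $E\to C^\infty(B)$. Its values on the unknowns solve all the equations.\footnote{This principle for infinite linear systems goes back to Toeplitz \cite{Toeplitz}.}
\end{proof}

\section{The Levi-Malcev theorem along a leaf}
\label{sec:main}

\subsection{Cocycles of degree one}

Let $V$ be a representation of a Lie algebroid $S\to L$. A \emph{$1$-cocycle} is a $C^\infty(L)$-linear map $c\colon\Gamma(S)\to\Gamma(V)$ such that $c([\xi,\zeta])=\xi\cdot c(\zeta)-\zeta\cdot c(\xi)$. For simply connected $L$, the following statement is \cite[Lemma 2.1]{LGR}. We reduce it to a single isotropy Lie algebra, in the spirit of Chen and Liu \cite{CL}.

\begin{lemma}\label{lem:whitehead}
Suppose that $\pi_1(L)$ is finite, that $S$ is transitive with semi-simple (possibly zero) isotropy Lie algebras, and that $V$ has finite rank. Then every $1$-cocycle is of the form $c(\xi)=\xi\cdot v$ with $v\in\Gamma(V)$.
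\end{lemma}

\begin{proof}
Let $\rho$ be the anchor and $\mathfrak s=\ker\rho$. The cocycle identity says that
\[
\xi\cdot(v,f)=\bigl(\xi\cdot v-fc(\xi),\ \rho(\xi)f\bigr)
\]
is a representation of $S$ on $W=V\oplus\mathbb R$. We look for an invariant section $(v,1)$. Let $K_p\subset W_p$ be the subspace annihilated by $\mathfrak s_p$. By Weyl's complete reducibility theorem, $V_p$ has an $\mathfrak s_p$-invariant complement in $W_p$. Since $\mathfrak s_p\cdot W_p\subset V_p$, this line lies in $K_p$, which thus contains a vector $(v_p,1)$.

A linear splitting $\sigma\colon TL\to S$ of $\rho$ gives connections $\nabla_uw=\sigma(u)\cdot w$ on $W$ and $\nabla_u\eta=[\sigma(u),\eta]$ on $\mathfrak s$. The action $\mathfrak s\otimes W\to W$ is parallel for them, so the $K_p$ form a parallel sub-bundle $K$. The curvature of $W$ is the action of $[\sigma(u),\sigma(u')]-\sigma([u,u'])\in\Gamma(\mathfrak s)$, so $K$ is flat.

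Parallel transport preserves the last coordinate. After averaging over the finite monodromy group of $K$, the vector $(v_p,1)$ therefore extends to a parallel section $(v,1)$ of $K$. This section is annihilated by $\mathfrak s$ and by $\sigma(TL)$, hence by $S$.
\end{proof}

\subsection{Flat and linear Levi connections}

Following \cite{LGR}, a \emph{formal Levi $\mathcal F$-connection} is a $C^\infty(L)$-linear section of the natural surjection $q\circ\lin\colon\widehat{\mathcal F}^{proj}\to\Gamma(A_L^s)$. A \emph{$\pi$-vertical formal Euler-like vector field} is an element of $\mathcal E+\fP^1$.

\begin{theorem}[{Laurent-Gengoux and Ryvkin \cite[Theorem 2.8]{LGR}}]\label{thm:main}
Suppose that $\mathcal F$ is locally real analytic, that the locally closed leaf $L$ is simply connected, and that $q$ has a Lie algebroid section $z\colon A_L^s\to A_L^{lin}$. Then the $\mathcal F$-neighbourhood $(U,\pi)$ carries a formal Levi $\mathcal F$-connection $s^\infty$ and a $\pi$-vertical formal Euler-like vector field $\mathcal E^\infty$ such that, for all $\xi,\zeta\in\Gamma(A_L^s)$,
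\[
[s^\infty(\xi),\mathcal E^\infty]=0
\qquad\text{and}\qquad
[s^\infty(\xi),s^\infty(\zeta)]=s^\infty([\xi,\zeta]).
\]
\end{theorem}

The pair $(z,\mathcal E)$ satisfies both identities, and we shall obtain $(s^\infty,\mathcal E^\infty)$ by conjugating it. A \emph{formal change of tubular neighbourhood} is an automorphism $\Phi$ of $\widehat{\mathcal C}$ given locally by a substitution $(y,x)\mapsto(y,x+O(x^2))$. It acts on formal vector fields by $\Phi_*X=\Phi\circ X\circ\Phi^{-1}$. On $\fP$, this is a $C^\infty(L)$-linear Lie algebra automorphism that does not alter linear parts.

For $Z\in\fP^k$ with $k\geq1$, the exponential $e^Z$ is such a change. It is the identity modulo formal functions vanishing to order $k+1$, and $(e^Z)_*=e^{\operatorname{ad}Z}$. Since $2k\geq k+1$,
\begin{equation}\label{eq:exp}
(e^Z)_*X\equiv X+[Z,\lin(X)]\mod\fP^{k+1}\qquad\text{for all }X\in\fP.
\end{equation}

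\begin{theorem}\label{thm:conj}
Let $\mathcal F$ be any smooth singular foliation and $L$ a locally closed leaf with finite fundamental group. Let $S\subset A_L^{lin}$ be a transitive Lie subalgebroid over $L$ with semi-simple isotropy Lie algebras. Then there is a formal change of tubular neighbourhood $\Phi$ with $\Phi_*\Gamma(S)\subset\widehat{\mathcal F}^{proj}$.
\end{theorem}

\begin{proof}
We construct formal changes $\Phi_k$ such that $\Phi_{k*}\Gamma(S)\subset F+\fP^k$. As $\Gamma(S)\subset\lin(F)$, we can take $\Phi_1=\mathrm{id}$.

Given $\Phi_k$, write $\equiv$ for congruence modulo $F+\fP^{k+1}$. For $\xi\in\Gamma(S)$, let $c(\xi)\in\Gamma(V_k)$ be the class of $\Phi_{k*}\xi$. It is $C^\infty(L)$-linear in $\xi$. Write $\Phi_{k*}\xi=X+a$ and $\Phi_{k*}\zeta=Y+b$, with $X,Y\in F$ and $a,b\in\fP^k$. The linear parts of $X,Y$ are $\xi,\zeta$, so
\[
\Phi_{k*}[\xi,\zeta]=[X,Y]+[X,b]-[Y,a]+[a,b]\equiv[\xi,b]-[\zeta,a].
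\]
Thus $c$ is a $1$-cocycle. Lemma \ref{lem:whitehead} gives $Z_k\in\fP^k$ such that $\Phi_{k*}\xi\equiv[\xi,Z_k]$ for all $\xi\in\Gamma(S)$. Put $\Phi_{k+1}=e^{Z_k}\circ\Phi_k$. By \eqref{eq:exp},
\[
(\Phi_{k+1})_*\xi\equiv\Phi_{k*}\xi+[Z_k,\xi]\equiv0,
\]
which completes the induction.

Since $Z_k\in\fP^k$, the $\Phi_k$ converge to a formal change $\Phi$, and $\Phi_*\xi-\Phi_{k*}\xi\in\fP^k$ for every $k$. Hence $\Phi_*\xi$ lies in $\bigcap_k(F+\fP^k)$, which is $F$ by Lemma \ref{lem:jet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:conj} to $S=z(A_L^s)\cong A_L^s$, and set
\[
s^\infty=\Phi_*\circ z,\qquad\mathcal E^\infty=\Phi_*\mathcal E.
\]
The map $s^\infty$ is $C^\infty(L)$-linear, with values in $\widehat{\mathcal F}^{proj}$. As $\Phi_*$ does not alter linear parts, $q\circ\lin\circ\, s^\infty=q\circ z=\mathrm{id}$ and $\mathcal E^\infty\in\mathcal E+\fP^1$. Both identities hold for $(z,\mathcal E)$, and $\Phi_*$ preserves brackets.
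\end{proof}

\subsection{A comparison and an example}

\begin{remark}
Our $V_k$ is the bundle $V^{k+1}$ of \cite{LGR}, where a cocycle with values in it is the first of three steps in the induction (Proposition 2.12). The other two steps correct the pair $(s,\mathcal E)$ and estimate the curvature. They have no counterpart here, and neither do the construction of an initial Levi connection (Proposition 1.22) and the two lemmas on Euler-like vector fields (Lemmas 2.10 and 2.11). The second item of Lemma \ref{lem:jet} justifies the passage to the limit in either proof.

The proof above also shows that Theorem \ref{thm:main} holds when $\pi_1(L)$ is merely finite, and that the linear part of $s^\infty$ is the given section $z$.
\end{remark}

The cocycle is a true obstruction, as this variant of \cite[Example 2.15]{LGR} shows.

\begin{example}
Let $\alpha$ be a closed $1$-form on a connected manifold $L$. Let $\mathcal F$ be generated on $L\times\mathbb R$ by the vector fields $u+\alpha(u)\,t^2\partial_t$, with $u\in\mathfrak X(L)$. Take $S=A_L^{lin}=TL$. The bundle $V_1$ is spanned by $t^2\partial_t$, and the first cocycle is $-\alpha\otimes t^2\partial_t$.

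If $\alpha=df$, then $\Phi=e^Z$ with $Z=-ft^2\partial_t$ satisfies $\Phi_*u=u+\alpha(u)\,t^2\partial_t$, and the induction stops after one step. Conversely, every formal change agrees to second order with such an exponential for some $f$. It sends $u$ to $u+u(f)\,t^2\partial_t$ modulo $\fP^2$, so the conclusion of Theorem \ref{thm:conj} forces $\alpha$ to be exact.
\end{example}

\section{Consequences for the semi-local structure}
\label{sec:consequences}

\subsection{The semi-direct product decomposition}

Our proof produces a formal diffeomorphism directly. The geometric form of the theorem \cite[Theorem 2.22]{LGR} therefore follows without linearizing an Euler-like vector field. Let $\widehat{\mathcal R}$ be the kernel of $\widehat{\mathcal F}^{proj}\to\Gamma(A_L^s)$. In a split chart, it is the $\widehat{\mathcal C}$-module generated by the $x_l\tau_j$ and by those real linear combinations of the $\tau_j$ whose class lies in $\mathfrak{rad}(\mathfrak g)$. It is thus the formal jet of a vertical singular foliation, the \emph{radical foliation}.

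\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, a formal change of tubular neighbourhood identifies $\widehat{\mathcal F}$ with a semi-direct product $A_L^s\,\widehat\ltimes\,\widehat{\mathcal R}_\nu$ on $\nu$. That is, the image of $\widehat{\mathcal F}$ is generated by the linear vector fields $z(\Gamma(A_L^s))$ and by the image $\widehat{\mathcal R}_\nu$ of $\widehat{\mathcal R}$, which is vertical, is invariant under $z(\Gamma(A_L^s))$, and meets it only in $0$.
\end{corollary}

\begin{proof}
We have $F=s^\infty(\Gamma(A_L^s))\oplus\widehat{\mathcal R}$, the second summand is an ideal of $F$, and $F$ generates $\widehat{\mathcal F}$. Apply $\Phi_*^{-1}$.
\end{proof}

\subsection{Leaves that are 2-connected}

For these leaves the section $z$ always exists. This is obtained in \cite{LGR} from the vanishing of a second cohomology group. It can also be seen as a reduction of structure group.

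\begin{proposition}
If $\mathcal F$ is locally real analytic and $\pi_1(L)=\pi_2(L)=0$, then $q$ has a Lie algebroid section, so that Theorem \ref{thm:main} applies.
\end{proposition}

\begin{proof}
A Lie subalgebroid of an integrable Lie algebroid integrates to a Lie groupoid with connected and simply connected source fibres \cite[Propositions 3.3 and 3.4]{MM}. Apply this to the transitive subalgebroid $A_L^{lin}\subset CDO(\nu)$. A source fibre is then a principal $G$-bundle $P\to L$ with $TP/G\cong A_L^{lin}$. The homotopy sequence of $P\to L$ shows that $G$ is connected and simply connected.

Such a group is a semi-direct product $R\rtimes H$, where $H$ is semi-simple and the radical $R$ is diffeomorphic to a vector space \cite[Section 3.18]{Varadarajan}. The bundle $P/H\to L$ has contractible fibres, hence a smooth section, which gives a principal $H$-sub-bundle $Q\subset P$. The subalgebroid $TQ/H\subset A_L^{lin}$ is transitive, and its isotropy Lie algebras are complementary to the radicals. These radicals form $\ker q$, because $\ker q$ is fibrewise a solvable ideal with semi-simple quotient. So $q$ restricts to an isomorphism $TQ/H\to A_L^s$, whose inverse is the required section.
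\end{proof}

\end{document}
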